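% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\document
\def\Sp{\operatorname{Sp}}
\def\hsp{\operatorname{sp}}
\def\ord{\operatorname{ord}}
\def\Tr{\operatorname{Tr}}
\topmatter
\title
Convolution of Seifert forms and cobordism of algebraic knots
\endtitle
\rightheadtext{Convolution and cobordism of algebraic knots}
\endtopmatter

\heading
\S 0 Introduction
\endheading

Let $f:(\bold C^n,0)\to(\bold C,0)$ be a holomorphic germ with an isolated critical point. We call such a germ a singularity. Its link $K_f\subset S^{2n-1}$ bounds the Milnor fiber, whose reduced middle homology has rank $\mu(f)$ and carries the Seifert form $S_f$. If the characteristic polynomial of the monodromy takes the value $\pm1$ at $1$, we say that $f$ is spherical and that $K_f$ is an algebraic knot. For $n\geq4$ it is then a knotted homotopy sphere.

For singularities $f$ and $g$ in disjoint variables, write $f\oplus g$ for $f(x)+g(y)$. By the Thom-Sebastiani theorem for Seifert forms [Sk], we have
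$$
S_{f\oplus g}\simeq S_f\otimes S_g
$$
with a suitable choice of signs. The Hodge spectrum is multiplicative in the same way [D-L], and the convolution theorem of Terasoma [T] computes the spectral pairs of more general composites $f(g_1,\dots,g_n)$. These theorems compute the invariants of a given singularity. The converse problem asks which Seifert forms come from singularities, and what distinguishes algebraic knots from other knots.

In low dimensions, algebraic knots are distinguished by positivity. For $n=2$ their signatures are negative, and L\^e [Le] proved that cobordant algebraic knots are isotopic. For $n=3$, the formula $\sigma=4p_g-\mu$ of [Du2] and the inequality $\sigma\leq-p_g$ of Koll\'ar-N\'emethi [K-N] give $\sigma\leq-\mu/5$ for the signature of an algebraic knot. Thus for $n\leq3$ no connected sum of algebraic knots is slice, and the cobordism class bounds the Milnor number. Durfee [Du1] asked whether L\^e's theorem holds in every dimension. The following is known (see the survey [B-S]).

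\proclaim{Theorem 0.1 ([M], [DB-M])}
An algebraic knot is never slice. For $n\geq4$ there exist two algebraic knots in $S^{2n-1}$ which are cobordant but not isotopic.
\endproclaim

In this paper we prove that in high dimensions no positivity is left in the cobordism group, and that even the finiteness version of Durfee's question has a negative answer. The main results are the following.

\roster
\item
(Theorem 3.3.1) Let $f$ be any spherical singularity. After a large even number of squares is added to $f$, the inverse of $K_f$ in the knot cobordism group is a connected sum of algebraic knots.
\item
(Theorem 3.4.2) In every sufficiently large dimension, there is a Brieskorn knot which is cobordant to infinitely many algebraic knots with pairwise distinct Milnor numbers.
\item
(Theorem 3.2.3) Sums of Witt classes of Seifert forms of singularities form a ring, with no need for subtraction. Every non-degenerate rational bilinear form with quasi-unipotent monodromy has a positive multiple in this ring.
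\endroster

In particular, the equivariant signatures of singularities satisfy no non-trivial homogeneous linear inequality which is independent of the number of variables (Corollary 3.2.4).

The Witt ring and its relation to the spectrum are explained in Section 1. In Section 2 we deduce from a theorem of Guibert-Loeser-Merle [G-L-M] a convolution formula for $P+h$, where $P$ is homogeneous and $h$ is a function of the same variables in general position. It yields singularities whose classes are explicit polynomials, with some negative coefficients, in the classes of the functions $x^a$. In Section 3 we show that every real character of the signature ring is negative on one of these singularities or on a plane curve singularity. The Perron-Frobenius theorem then shows that $-1$ is a sum of classes of singularities, and the three results follow.

The proof uses a compactness argument, and we give no explicit bound for the dimension. We also determine the ring in (3) only up to torsion.

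\heading
\S 1 The Witt ring of Seifert forms
\endheading
\heading
\S 1.1 Bilinear forms and signatures
\endheading

By a form we mean a non-degenerate bilinear form $S$ on a finite dimensional $\bold Q$-vector space $V$ such that the automorphism $\gamma$ defined by $S(y,x)=S(x,\gamma y)$ is quasi-unipotent. Note that $\gamma$ preserves $S$. A form is metabolic if it vanishes on a subspace of dimension $\frac12\dim V$. Such a subspace equals both its left and its right orthogonal, so it is stable under $\gamma$.

Two forms $S$ and $S'$ are Witt equivalent if $S\oplus(-S')$ is metabolic. This is an equivalence relation by the cancellation lemma of [L1]. The classes form a commutative ring $W$ under $\oplus$ and $\otimes$.

The same definitions for sesquilinear forms over $\bold C$, with $\overline{S(y,x)}=S(x,\gamma y)$, give a ring $\Lambda$. Complexification is a ring homomorphism
$$
s:W\to\Lambda .
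$$
For a root of unity $\zeta$, let $\langle\zeta\rangle\in\Lambda$ be the class of $\zeta x\bar y$. The next lemma is standard (cf. [L2]).

\proclaim{Lemma 1.1.1}
Every class in $W$ or in $\Lambda$ has a representative for which $\gamma$ is semi-simple. The ring $\Lambda$ is the quotient of the group ring of the roots of unity by the relation $\langle-1\rangle=-1$.
\endproclaim
\demo{Proof}
Let $N$ be the logarithm of a unipotent power of $\gamma$. Suppose that $N^r\neq0$ and $N^{r+1}=0$ with $r\geq1$. Since $S(Nx,y)=-S(x,Ny)$, the subspace $U=N^rV$ is isotropic, and it is stable under $\gamma$. The diagonal image of $U^\perp$ in $V\oplus U^\perp/U$ shows that $V$ is equivalent to $U^\perp/U$. The first statement follows by induction on $\dim V$.

Let $S$ be sesquilinear and $\gamma$ semi-simple. The eigenspaces of $\gamma$ are orthogonal, and $\zeta^{-1}S$ is hermitian on the eigenspace for $\zeta^2$. The form $S$ is metabolic if and only if all these hermitian forms have signature $0$. This proves the second statement.
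\enddemo

Thus $s(x)$ is the collection of the equivariant signatures of $x$. It lies in the subring $\Lambda^+$ fixed by $\langle\zeta\rangle\mapsto\langle\bar\zeta\rangle$.

\proclaim{Lemma 1.1.2}
If $\tau\in W$ and $s(\tau)=0$, then $4\tau=0$ and $\tau^3=0$. As a consequence, $s(x)=s(y)$ implies $x^8=y^8$.
\endproclaim
\demo{Proof}
Take a semi-simple representative and write $\tau=\sum_m\tau_m$, where the eigenvalues of $\gamma$ on $\tau_m$ have order $m$. Then $s(\tau_m)=0$ for each $m$. The form $\tau_2$ is alternating, hence metabolic.

The form $\tau_1$ is symmetric of signature $0$. It therefore belongs to the ideal $I$ of forms of even rank in the usual Witt ring of $\bold Q$. By the Hasse-Minkowski theorem the signature is injective on $I^3$. Hence $4\tau_1=0$ and $\tau_1^3=0$.

For $m\geq3$, the space of $\tau_m$ is a vector space over the cyclotomic field $E=\bold Q[\gamma]$. The form is $\Tr_{E/\bold Q}(c\,b(x,y))$, where $c\in E^\times$ and $b$ is hermitian. All signatures of $b$ are $0$, so its rank is even. We use the following case of Landherr's theorem ([Sch], Chapter 10): a hermitian form over a CM field is hyperbolic if its rank is divisible by $4$, its signatures are $0$, and its determinant is a square in the real subfield. This applies to $b\oplus b$, so $2\tau_m=0$.

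Let $(E',b')$ belong to another component $\tau_{m'}$, where we allow $m'=m$, and also $m'=1$ with $E'=\bold Q$. The algebra $E\otimes E'$ is a product of CM fields. The form $\tau_m\tau_{m'}$ is the sum, over these fields, of traces of scalar multiples of $b\otimes b'$. Since both ranks are even, Landherr's theorem applies again and $\tau_m\tau_{m'}=0$. Therefore $4\tau=0$ and $\tau^3=\tau_1^3=0$.

Finally, if $x=y+\tau$, then $x^8=y^8+8y^7\tau+28y^6\tau^2=y^8$.
\enddemo

Let $J=1+2\hat{\bold Z}$ be the compact set of odd profinite integers. For $j\in J$, define a ring homomorphism $\chi_j:\Lambda\to\bold C$ by $\chi_j(\langle\zeta\rangle)=\zeta^j$. For fixed $x\in\Lambda$, the function $j\mapsto\chi_j(x)$ is locally constant. On $\Lambda^+$, the character $\chi_j$ is real and equal to $\chi_{-j}$.

Let $\Lambda_M$ be the subring spanned by the $\langle\zeta\rangle$ with $\zeta^{2M}=1$. It is isomorphic to $\bold Z[T]/(T^M+1)$, and the $\chi_j$ for odd $j$ modulo $2M$ give an isomorphism
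$$
\Lambda_M\otimes\bold C\simeq\bold C^M. \tag{1.1.1}
$$

\heading
\S 1.2 Seifert forms, spectra and knots
\endheading

We normalize $S_f$ by a sign depending only on $n$, so that its matrix in a distinguished basis is triangular with diagonal entries $1$. By the monodromy theorem it defines a class $[f]\in W$. By [Sk],
$$
[f\oplus g]=[f][g],\qquad [x^2]=[xy]=1. \tag{1.2.1}
$$

We write the spectrum of $f$ as $\Sp(f)=\sum_{i=1}^{\mu}t^{\alpha_i}$, with $0<\alpha_i<n$. The $\alpha_i$ are symmetric about $n/2$, and the $\exp(2\pi\sqrt{-1}\,\alpha_i)$ are the eigenvalues of the monodromy. The Seifert form polarizes the mixed Hodge structure on the vanishing cohomology, so its equivariant signatures are given by the spectrum modulo $2$. In our normalization this reads as follows.

\proclaim{Theorem 1.2.1 ([St1], [N], see also [B-H])}
For a singularity $f$ of $n$ variables,
$$
s([f])=\sum_{i=1}^{\mu}\langle\exp(\pi\sqrt{-1}\,(\alpha_i-n/2))\rangle .
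$$
\endproclaim

We write $s(f)$ for $s([f])$, and put
$$
A_a=\Sp(x^a)=\sum_{l=1}^{a-1}t^{l/a},\qquad u_a=s(x^a).
$$
Summing a geometric series, we get
$$
\chi_j(u_a)=(-1)^{(j-1)/2}\cot\frac{\pi j}{2a}\qquad(j\in J). \tag{1.2.2}
$$

A singularity is spherical if and only if the order of every eigenvalue of its monodromy has at least two distinct prime factors.

Levine's theorem [L1] says that a knotted homotopy sphere of odd dimension at least $5$ in codimension $2$ is slice if and only if its Seifert form vanishes on a sublattice of half rank. This condition can be tested over $\bold Q$, and connected sum corresponds to orthogonal sum. Hence we have the following.

\proclaim{Theorem 1.2.2 ([L1])}
Let $f_1,\dots,f_r$ be spherical singularities of $n\geq4$ variables. The knots $K_{f_1}$ and $K_{f_2}$ are cobordant if and only if $[f_1]=[f_2]$. The knot $K_{f_1}\#\cdots\#K_{f_r}$ is slice if and only if $\sum_i[f_i]=0$.
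\endproclaim

\heading
\S 2 Convolution formula for functions in general position
\endheading
\heading
\S 2.1 Motivic vanishing cycles
\endheading

We recall the results of [D-L] and [G-L-M] which we use. For a variety $Z$, let $\Cal M_Z$ be the Grothendieck group of varieties over $Z$ with an action of $\hat\mu$, localized at the class $\bold L$ of the affine line. A function $f$ on a smooth variety has a motivic nearby cycle $\Cal S_f\in\Cal M_{f^{-1}(0)}$, which is $0$ if $f$ vanishes identically. We put
$$
\Phi_f=[f^{-1}(0)]-\Cal S_f,
$$
and write $\Cal S_{f,0}$ and $\Phi_{f,0}$ for the fibers at a point $0$.

\roster
\item"(a)"
Suppose that $f^{-1}(0)=\cup_iE_i$ is a reduced divisor with simple normal crossings. Put $E_I=\cap_{i\in I}E_i$ and $E_I^0=E_I-\cup_{i\notin I}E_i$. Then $\Cal S_f=\sum_{I\neq\emptyset}(1-\bold L)^{\#I-1}[E_I^0]$. In particular, for any $f$, the class $\Phi_f$ is supported on the critical locus.
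\item"(b)"
The restriction of $\Phi_{f\oplus g}$ to $f^{-1}(0)\times g^{-1}(0)$ is the exterior convolution product of $\Phi_f$ and $\Phi_g$. For classes with trivial action of $\hat\mu$, convolution is the ordinary product.
\item"(c)"
There is an additive map $\hsp:\Cal M_{pt}\to\bold Z[t^{\bold Q}]$ with $\hsp(1)=1$ and $\hsp(\bold La)=t\hsp(a)$, such that $\hsp(\Phi_{f,0})=(-1)^n\Sp(f)$ for a singularity $f$ of $n$ variables.
\endroster

We also use the motivic version of Steenbrink's conjecture, with exponent $1$.

\proclaim{Theorem 2.1.1 ([G-L-M], Theorem 5.7)}
Let $f$ and $h$ be polynomials on $\bold C^n$ vanishing at $0$. Suppose that there is a log resolution of $\{fh=0\}$ on which $\ord_Df<\ord_Dh$ for every prime divisor $D$ with $\ord_Dh>0$. Then
$$
\Phi_{f+h,0}=\Phi_{f,0}-\Psi_\Sigma(\Cal S_{h,0}(\Phi_f)).
$$
\endproclaim

Here $\Cal S_{h,0}(\ )$ is the extension of the nearby cycle at $0$ to the Grothendieck group, and $\Psi_\Sigma$ is the convolution of the two monodromy actions. We need only two properties of the composite, both of which come from its construction in [G-L-M]. It is $\bold Z[\bold L]$-linear. It sends the class $[Z]$ of a smooth closed subvariety through $0$, with the trivial action, to $\Cal S_{h|Z,0}$.

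\heading
\S 2.2 The convolution formula
\endheading

\proclaim{Theorem 2.2.1}
Let $P$ be a non-zero homogeneous polynomial of degree $d\geq2$ on $\bold C^n$. Suppose that
$$
\Phi_P=\sum_Za_Z(\bold L)[Z],
$$
where $Z$ runs over a finite set of linear subspaces and $a_Z\in\bold Z[T]$. Let $d<m_1\leq\dots\leq m_n$. Then, for suitably general linear forms $l_1,\dots,l_n$, the function $F=P+\sum_il_i^{m_i}$ has an isolated critical point at $0$, and
$$
\Sp(F)=\sum_Z(-1)^{n-\dim Z}a_Z(t)\prod_{i=1}^{\dim Z}A_{m_i}.
$$
\endproclaim
\demo{Proof}
Put $h_0=\sum_ix_i^{m_i}$, and $h=h_0\circ g^{-1}=\sum_il_i^{m_i}$ for $g\in GL_n(\bold C)$. We first check the hypothesis of Theorem 2.1.1 for general $g$.

Let $B\to\bold C^n$ be the blowing up of the origin. It is a line bundle over $\bold P^{n-1}$. Choose a log resolution $Y_1\to\bold P^{n-1}$ of $\{P=0\}$ and a log resolution $Y_2\to B$ of the total transform of $\{h_0=0\}$. Let $gY_2\to B$ be the translate by $g$, and put
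$$
Y=Y_1\times_{\bold P^{n-1}}gY_2 .
$$
Apply Kleiman's transversality theorem to the strata of the two normal crossing divisors, including the open strata. For general $g$, it shows that $Y$ is smooth, that the pull backs of the two divisors have no common component, and that their sum has simple normal crossings. Thus $Y\to\bold C^n$ is a log resolution of $\{Ph=0\}$.

A prime divisor $D$ with $\ord_Dh>0$ comes from $gY_2$, so it does not lie over the projective hypersurface $\{P=0\}$. If $\nu$ is the order along $D$ of the maximal ideal of $0$, then $\ord_DP=d\nu$ and $\ord_Dh\geq m_1\nu$. Hence $\ord_DP<\ord_Dh$, whether or not $\nu=0$. Theorem 2.1.1 gives
$$
\Phi_{P+h,0}=\sum_Za_Z(\bold L)(1-\Cal S_{h|Z,0})=\sum_Za_Z(\bold L)\,\Phi_{h|Z,0}. \tag{2.2.1}
$$

Next let $e=\dim Z\geq1$. For general $g$, the forms $l_1,\dots,l_e$ are coordinates on $Z$. Give them the weights $1/m_1,\dots,1/m_e$. For $i>e$, every monomial of $l_i^{m_i}|_Z$ has weight at least $1$. The part of $h|_Z$ of weight $1$ has an isolated critical point for general $g$, because this is an open condition and holds when $l_i|_Z=0$ for all $i>e$. Thus $h|_Z$ is semi-quasi-homogeneous with these weights, and its spectrum is $A_{m_1}\cdots A_{m_e}$ ([St1], [V]). For $Z=\{0\}$ we have $\Phi_{h|Z,0}=1$.

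The conditions imposed so far hold on a dense Zariski open subset of $GL_n(\bold C)$. They therefore persist if we multiply the $l_i$ by general constants. The linear system spanned by $P,l_1^{m_1},\dots,l_n^{m_n}$ has no base point other than $0$. By Bertini's theorem, $\{F=0\}$ is then smooth outside $0$, so the critical point $0$ is isolated. Applying $\hsp$ to (2.2.1), we get the formula.
\enddemo

\heading
\S 2.3 Sums of monomials
\endheading

For $k\geq2$, consider the polynomial
$$
P_k=\sum_{i=1}^kx_{i1}x_{i2}x_{i3}x_{i4}
$$
on $\bold C^{4k}$. For $5\leq a\leq b$, put
$$
F_{k,a,b}=P_k+\sum_{i=1}^{2k-4}l_i^a+\sum_{i=2k-3}^{4k}l_i^b,
$$
where the $l_i$ are general as in Theorem 2.2.1.

\proclaim{Proposition 2.3.1}
The function $F_{k,a,b}$ is a singularity. The eigenvalues of its monodromy have orders dividing $ab$, and
$$
\aligned
s(F_{k,a,b})=(6u_a^2-1)^k&+6^ku_a^{2k-4}(u_b^4-u_a^4)\\
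&-k\,6^{k-1}u_a^{2k-4}(u_b^2-u_a^2).
\endaligned \tag{2.3.1}
$$
\endproclaim
\demo{Proof}
Let $E_I\subset\bold C^4$ be the coordinate subspaces. By (a) of \S 2.1,
$$
\Phi_{P_1}=\sum_{\#I\geq2}(1-(1-\bold L)^{\#I-1})[E_I^0].
$$
For $\#I=2,3,4$ the coefficients are $\bold L$, $2\bold L-\bold L^2$ and $3\bold L-3\bold L^2+\bold L^3$. In terms of the closed strata, this becomes
$$
\Phi_{P_1}=\sum_{\#I\geq2}(-1)^{\#I}v_{\#I}(\bold L)[E_I],
$$
where
$$
v_2(t)=t,\qquad v_3(t)=t+t^2,\qquad v_4(t)=t+t^2+t^3 .
$$
The critical locus of $P_k$ is contained in $(P_1^{-1}(0))^k$. By (a) and (b), the class $\Phi_{P_k}$ is the $k$-fold exterior product of $\Phi_{P_1}$. So Theorem 2.2.1 applies, with $m_i=a$ for $i\leq2k-4$ and $m_i=b$ otherwise. It gives
$$
\Sp(F_{k,a,b})=\sum_{I_1,\dots,I_k}v_{\#I_1}(t)\cdots v_{\#I_k}(t)\,A_{m_1}\cdots A_{m_e},
$$
where $e=4k-\sum_i\#I_i$. This proves the statement on the eigenvalues.

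By Theorem 1.2.1, we obtain $s(F_{k,a,b})$ by multiplying by $t^{-2k}$ and substituting $\langle\exp(\pi\sqrt{-1}\,x)\rangle$ for $t^x$. Under this substitution, $t^{-1/2}A_m$ becomes $u_m$, and $t^{-c/2}v_c(t)$ becomes $1$, $0$, $-1$ for $c=2,3,4$. There are six subsets $I$ with $\#I=2$ and one with $\#I=4$. Therefore
$$
s(F_{k,a,b})=\sum_{i=0}^k\binom ki(-1)^i6^{k-i}u_{m_1}\cdots u_{m_{2k-2i}}.
$$
The last product is $u_a^{2k-4}u_b^4$ for $i=0$, $u_a^{2k-4}u_b^2$ for $i=1$, and $u_a^{2k-2i}$ for $i\geq2$. Comparison with the expansion of $(6u_a^2-1)^k$ gives (2.3.1).
\enddemo

\heading
\S 3 Cobordism of algebraic knots
\endheading
\heading
\S 3.1 Signs of characters
\endheading

Fix an even integer $m\geq2$. Let $\Cal G_m$ be the set of singularities of an even number of variables whose monodromy eigenvalues all have order prime to $m$. It contains $xy$ and is closed under $\oplus$. The restriction on the eigenvalues will be used to preserve sphericity.

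\proclaim{Proposition 3.1.1}
For every $j\in J$, there exists $g\in\Cal G_m$ such that $\chi_j(s(g))<0$.
\endproclaim
\demo{Proof}
In this proof, $a$ and $b$ denote integers at least $5$ and prime to $m$. Then $x^a+y^b$ and $F_{k,a,b}$ belong to $\Cal G_m$. Put
$$
\theta_a=\pi j/a\in\bold R/2\pi\bold Z,\qquad c_a=\cot^2(\theta_a/2).
$$
By (1.2.2), we have $\chi_j(u_au_b)=\cot(\theta_a/2)\cot(\theta_b/2)$. Suppose that $\chi_j(s(g))\geq0$ for all $g\in\Cal G_m$. We draw three conclusions.

(i) We have $c_a\geq1/6$ for all $a$, since $\chi_j(s(F_{3,a,a}))=(6c_a-1)^3$.

(ii) If $a<b$, then $c_a\geq c_b$. Indeed, put $\beta=c_b/c_a$. By (2.3.1),
$$
\frac{\chi_j(s(F_{k,a,b}))}{(6c_a)^k}
=\Bigl(1-\frac1{6c_a}\Bigr)^k+\beta^2-1-\frac{k(\beta-1)}{6c_a}.
$$
The first term lies in $[0,1]$ by (i). If $\beta>1$, the right hand side is negative for large $k$.

(iii) The numbers $\cot(\theta_a/2)$ all have the same sign, since they are non-zero and $s(x^a+y^b)=u_au_b$.

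Replacing $j$ by $-j$ if necessary, we may assume by (iii) that every $\theta_a$ is represented in $(0,\pi)$. These representatives are non-decreasing in $a$ by (ii), and they stay away from $\pi$ by (i). Hence they converge to some $\theta\in(0,\pi)$ as $a\to\infty$.

Let $r$ be a positive integer prime to $m$. Then $r\theta_{ra}\equiv\theta_a$ modulo $2\pi$, and in the limit $r\theta\equiv\theta$. Taking $r=m+1$ and $r=m-1$ and subtracting, we get $2\theta\equiv0$ modulo $2\pi$. This contradicts $0<\theta<\pi$.
\enddemo

\heading
\S 3.2 The ring of singularities
\endheading

The next lemma is a finite dimensional argument in the spirit of the Positivstellensatz of Krivine and Kadison-Dubois.

\proclaim{Lemma 3.2.1}
Let $x_1,\dots,x_l\in\Lambda^+$. Suppose that for each $j\in J$ there is an $i$ with $\chi_j(x_i)<0$. Then there is a polynomial $p$ with non-negative integer coefficients and positive constant term such that $p(x_1,\dots,x_l)=0$.
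\endproclaim
\demo{Proof}
Choose $M$ such that all $x_i$ lie in $\Lambda_M$. Let $R\subset\Lambda_M\otimes\bold R$ be the $\bold R$-algebra generated by the $x_i$. By (1.1.1), the $\chi_j$ identify $R$ with a subalgebra of $\bold R^M$. Hence every algebra homomorphism $R\to\bold R$ is the restriction of some $\chi_j$.

Let $C\subset R$ be the convex cone generated by the monomials in the $x_i$, including $1$. We claim that $C=R$. Otherwise the dual cone $C^*$ is non-zero. It is closed, and it contains no line because $C$ spans $R$. The transposes of the multiplications by the $x_i$ commute with each other and preserve $C^*$.

By the Perron-Frobenius theorem, an endomorphism which preserves a non-zero closed convex cone without lines has an eigenvector in the cone with non-negative eigenvalue. The intersection of the cone with this eigenspace is again such a cone, and it is preserved by the other operators. Repeating this, we find $\varphi\neq0$ in $C^*$ and $\lambda_i\geq0$ such that $\varphi(x_iy)=\lambda_i\varphi(y)$ for all $i$ and all $y\in R$. Then $x_i\mapsto\lambda_i$ defines an algebra homomorphism $R\to\bold R$. This contradicts the hypothesis, and the claim follows.

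Thus $-1$ is a finite linear combination of monomials with non-negative real coefficients. The coefficients satisfy a linear system defined over $\bold Q$, so they can be taken rational. Clearing denominators, we get $p$.
\enddemo

\proclaim{Proposition 3.2.2}
For every even $m\geq2$, there exist $g_1,\dots,g_r\in\Cal G_m$ such that
$$
1+[g_1]+\dots+[g_r]=0\quad\text{in }W.
$$
\endproclaim
\demo{Proof}
By Proposition 3.1.1, the open sets $\{j\mid\chi_j(s(g))<0\}$ for $g\in\Cal G_m$ cover $J$. Since $J$ is compact, those belonging to finitely many singularities $h_1,\dots,h_l$ already cover it. Let $p$ be the polynomial of Lemma 3.2.1 for $x_i=s(h_i)$. By Lemma 1.1.2,
$$
4p([h_1],\dots,[h_l])=0 .
$$
By (1.2.1), each monomial in the $[h_i]$, including $1=[xy]$, is the class of an element of $\Cal G_m$. Since the constant term of $p$ is positive, the proposition follows.
\enddemo

Let $W_{alg}\subset W$ be the set of finite sums of classes of singularities. Adding squares does not change a class, so the terms of such a sum can be taken to have the same number of variables.

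\proclaim{Theorem 3.2.3}
The set $W_{alg}$ is a subring of $W$, and $W/W_{alg}$ is a torsion group. Moreover $s(W_{alg})$ spans $\Lambda^+\otimes\bold Q$.
\endproclaim
\demo{Proof}
The set $W_{alg}$ is closed under sums and products, and it contains $-1$ by Proposition 3.2.2. Hence it is a subring.

Let $M$ be even and put $\Lambda_M^+=\Lambda_M\cap\Lambda^+$. By (1.1.1), the $\chi_j$ with $j\equiv1$ modulo $4$ give an isomorphism $\Lambda_M^+\otimes\bold R\simeq\bold R^{M/2}$. By (1.2.2), the coordinates $\cot(\pi j/2M)$ of $u_M$ are distinct. Therefore $u_M$ generates the algebra $\Lambda_M^+\otimes\bold Q$. This proves the last statement.

If $x\in W$, there are thus an integer $e>0$ and $y\in W_{alg}$ with $s(ex)=s(y)$. Lemma 1.1.2 gives $4ex=4y\in W_{alg}$.
\enddemo

\proclaim{Corollary 3.2.4}
Let $\phi:\bold Q\to\bold R$ be an even function, not identically zero, such that $\phi(x+1)=-\phi(x)$. Then $\sum_i\phi(\alpha_i-n/2)$ is positive for some singularities and negative for others.
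\endproclaim
\demo{Proof}
The function $\phi$ defines an additive map on $\Lambda$ which is non-zero on $\Lambda^+$. By Theorem 3.2.3, it is non-zero on the group $s(W_{alg})$, so it takes both signs there. Every element of this group is a sum of elements $s(f)$.
\enddemo

\heading
\S 3.3 Inverses of algebraic knots
\endheading

\proclaim{Theorem 3.3.1}
Let $f$ be a spherical singularity of $n$ variables. For every sufficiently large even integer $e$, there exist spherical singularities $f_1,\dots,f_r$ of $n+e$ variables such that
$$
K_{f+z_1^2+\dots+z_e^2}\ \#\ K_{f_1}\ \#\cdots\#\ K_{f_r}
$$
is slice.
\endproclaim
\demo{Proof}
Let $m$ be an even common multiple of the orders of the monodromy eigenvalues of $f$. Take $g_1,\dots,g_r\in\Cal G_m$ as in Proposition 3.2.2. If $e$ is even and large, we can add pairs of squares so that each $g_i$ has $e$ variables. This changes neither its class nor its eigenvalues.

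Put $g_0=z_1^2+\dots+z_e^2$ and $f_i=f\oplus g_i$ for $0\leq i\leq r$. An eigenvalue of $f_i$ is the product of an eigenvalue $\lambda$ of $f$ and a root of unity of order prime to $m$. Its order is therefore a multiple of the order of $\lambda$, and $f_i$ is spherical. By (1.2.1),
$$
\sum_{i=0}^r[f_i]=[f](1+[g_1]+\dots+[g_r])=0 .
$$
The theorem follows from Theorem 1.2.2.
\enddemo

\demo{Remark 3.3.2}
Sums cannot be avoided, since $[f]\neq0$ for every singularity $f$. Indeed, the trace of the monodromy on the vanishing cohomology is $\pm1$ by [A]. So some cyclotomic polynomial occurs in the characteristic polynomial with odd multiplicity, and the corresponding equivariant signatures are odd. This gives the first statement of Theorem 0.1.
\enddemo

\heading
\S 3.4 Infinite cobordism classes
\endheading

We place the terms of a relation in $W$ on the tangent cone of a single singularity. For this we use the following case of the formula for the spectra of an Iomdin series.

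\proclaim{Theorem 3.4.1 ([St2], \S 6, and [Sa])}
Let $P$ be a homogeneous polynomial of degree $d$ in $e+1$ variables. Suppose that $\{P=0\}\subset\bold P^e$ has only isolated singular points, with local equations $g_0,\dots,g_r$, and that $d\alpha\in\bold Z$ for every spectral number $\alpha$ of every $g_i$. Let $l$ be a linear form which vanishes at none of these points. Then for $N>d$, the function $P+l^N$ has an isolated critical point at $0$, and
$$
\Sp(P+l^N)=A_d^{e+1}+(A_N-A_d)\sum_{i=0}^r\Sp(g_i).
$$
\endproclaim

\proclaim{Theorem 3.4.2}
There exist positive integers $n_0$ and $d_0$ with the following property. Let $n\geq n_0$, let $d$ be a positive multiple of $d_0$, and let $p$, $q$ be distinct primes not dividing $d$. Then the knot of
$$
x_1^d+\dots+x_n^d+y^p+z^q \tag{3.4.1}
$$
is cobordant to infinitely many algebraic knots with pairwise distinct Milnor numbers. In particular, its cobordism class contains infinitely many isotopy classes of algebraic knots.
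\endproclaim
\demo{Proof}
By Proposition 3.2.2, there are singularities $g_0,\dots,g_r$, all of the same number $e$ of variables, such that $\sum_is(g_i)=0$. Choose $\kappa$ such that each $g_i$ is determined by its $\kappa$-jet. Choose distinct points $o_0,\dots,o_r$ in an affine chart of $\bold P^e$.

For large $d$, there are forms of degree $d$ whose $\kappa$-jet at $o_i$ is that of $g_i$ for every $i$. Moreover, the forms of degree $d$ with zero $\kappa$-jets at all the $o_i$ have no other common zero. By Bertini's theorem, there is a form $P$ of degree $d$ such that $\{P=0\}$ is singular exactly at the $o_i$, with local equations $g_i$. Take $d_0$ so large that this holds for all $d\geq d_0$, and divisible by the denominators of the spectral numbers of all the $g_i$. Put $n_0=8(e+1)$.

Let $n$, $d$, $p$, $q$ be as in the statement, and let $N>d$ be prime to $pq$. Put $h_N=P+l^N$ as in Theorem 3.4.1. By that theorem and Theorem 1.2.1,
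$$
\align
s(h_N)&=u_d^{e+1}+(u_N-u_d)\sum_is(g_i)=u_d^{e+1},\\
\mu(h_N)&=(d-1)^{e+1}+(N-d)\sum_i\mu(g_i).
\endalign
$$
By Lemma 1.1.2, the first equality implies $[h_N]^8=[x^d]^{n_0}$ in $W$. Using eight copies of $h_N$, define
$$
H_N=h_N\oplus\dots\oplus h_N\oplus(x_1^d+\dots+x_{n-n_0}^d)\oplus(y^p+z^q).
$$
This is a singularity of $n+2$ variables, and $[H_N]$ is equal to the class of (3.4.1).

The eigenvalues of $h_N$ have orders dividing $dN$, which is prime to $pq$. Hence the order of every eigenvalue of $H_N$ is divisible by $pq$, and $H_N$ is spherical. The same holds for (3.4.1). By Theorem 1.2.2, the two knots are cobordant.

Finally,
$$
\mu(H_N)=\mu(h_N)^8(d-1)^{n-n_0}(p-1)(q-1)
$$
is strictly increasing in $N$. The Milnor number is the degree of the Alexander polynomial, so the knots $K_{H_N}$ are pairwise non-isotopic.
\enddemo

\heading
References
\endheading

[A] N. A'Campo, Le nombre de Lefschetz d'une monodromie, Indag. Math. 35 (1973).

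[B-H] S. Balnojan and C. Hertling, Real Seifert forms and polarizing forms of Steenbrink mixed Hodge structures, Bull. Braz. Math. Soc. 50 (2019).

[B-S] V. Blanl\oe il and O. Saeki, Cobordism of fibered knots and related topics, Adv. Stud. Pure Math. 46 (2007).

[D-L] J. Denef and F. Loeser, Motivic exponential integrals and a motivic Thom-Sebastiani theorem, Duke Math. J. 99 (1999).

[DB-M] Ph. Du Bois and F. Michel, Cobordism of algebraic knots via Seifert forms, Invent. Math. 111 (1993).

[Du1] A. Durfee, Fibered knots and algebraic singularities, Topology 13 (1974).

[Du2] A. Durfee, The signature of smoothings of complex surface singularities, Math. Ann. 232 (1978).

[G-L-M] G. Guibert, F. Loeser and M. Merle, Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink, Duke Math. J. 132 (2006).

[K-N] J. Koll\'ar and A. N\'emethi, Durfee's conjecture on the signature of smoothings of surface singularities, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

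[Le] L\^e D\~ung Tr\'ang, Sur les n\oe uds alg\'ebriques, Compositio Math. 25 (1972).

[L1] J. Levine, Knot cobordism groups in codimension two, Comment. Math. Helv. 44 (1969).

[L2] J. Levine, Invariants of knot cobordism, Invent. Math. 8 (1969).

[M] F. Michel, Formes de Seifert et singularit\'es isol\'ees, in N\oe uds, tresses et singularit\'es, Monogr. Enseign. Math. 31 (1983).

[N] A. N\'emethi, The real Seifert form and the spectral pairs of isolated hypersurface singularities, Compositio Math. 98 (1995).

[Sa] M. Saito, On Steenbrink's conjecture, Math. Ann. 289 (1991).

[Sch] W. Scharlau, Quadratic and Hermitian Forms, Springer, 1985.

[Sk] K. Sakamoto, The Seifert matrices of Milnor fiberings defined by holomorphic functions, J. Math. Soc. Japan 26 (1974).

[St1] J. Steenbrink, Mixed Hodge structure on the vanishing cohomology, in Real and Complex Singularities, Sijthoff and Noordhoff, 1977.

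[St2] J. Steenbrink, The spectrum of hypersurface singularities, Ast\'erisque 179--180 (1989).

[T] T. Terasoma, Convolution theorem for non-degenerate maps and composite singularities, arXiv preprint, 1998.

[V] A. Varchenko, The complex exponent of a singularity does not change along strata $\mu=$ const, Funct. Anal. Appl. 16 (1982).

\enddocument
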